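\documentclass{article}

\usepackage[margin=1.2in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[numbers]{natbib}
\usepackage{booktabs}
\usepackage{bbm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\plim}{P_{\mathrm{lim}}}
\newcommand{\bplim}{\boldsymbol{P}_{\mathrm{lim}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\FDR}{\mathrm{FDR}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{property}{Property}
\newtheorem{example}{Example}

\title{Sharp false discovery rate bounds for anytime-valid Monte Carlo p-values under positive dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Anytime-valid Monte Carlo p-values make it affordable to run the Benjamini-Hochberg (BH) procedure on thousands of permutation tests. Fischer, Barry and Ramdas proved false discovery rate (FDR) control for one such p-value, the anytime-valid Besag-Clifford p-value, when the permutations are drawn independently for each hypothesis and the limiting p-values satisfy the strong form of positive regression dependence (PRDS). They left open whether the weak form suffices, and whether control extends to the other p-values that are monotone in the losses. In this paper, we answer both questions. Under weak PRDS, monotone anytime-valid p-values inflate the usual FDR bound by at most an explicit constant $\kappa\approx1.107$, for every level and every number of hypotheses. The constant is optimal even under strong PRDS, and the nominal level can be exceeded. We also characterize the monotone p-values that need no correction. We prove that they include the Besag-Clifford p-value and the binomial mixture strategy, for all values of their parameters.
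\end{abstract}

\tableofcontents

\section{Introduction}

A Monte Carlo permutation test compares an observed statistic $Y_0$ with generated statistics $Y_1,Y_2,\ldots$. With unlimited computing power, we would report the limiting permutation p-value
\begin{align}
\plim=\lim_{t\to\infty}\frac{L_t}{t},\qquad\text{where } L_t=\sum_{s=1}^t\one\{Y_s\geq Y_0\} \label{eq:plim}
\end{align}
is the number of ``losses''. An anytime-valid p-value replaces $\plim$ by a function of finitely many comparisons and lets us stop sampling at any time. Now suppose that $M$ hypotheses are tested, of which a proportion $\pi_0$ is true. If the limiting p-values are positive regression dependent on a subset (PRDS), then the Benjamini-Hochberg (BH) procedure \citep{bh} at level $\alpha$, applied to them, has a false discovery rate (FDR) of at most $\pi_0\alpha$. We ask how much of this guarantee is left when BH is applied to the anytime-valid p-values instead.

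The work closest to this question falls into three groups.
\begin{enumerate}
\item For p-values with a given dependence structure, the bound $\pi_0\alpha$ holds under strong PRDS \citep{by} and under weak PRDS \citep{blanchard,finner}. Under arbitrary dependence it holds with an additional factor $\sum_{m=1}^M1/m$ \citep{by}. Conditional independence of the p-values does not remove this factor in general \citep{lizhang}, and stopping rules that look across hypotheses can invalidate BH \citep{deheide}.
\item Several sequential Monte Carlo methods aim to reproduce, with high probability, the decisions obtained with a large or infinite number of permutations \citep{gandy,amt}. Their guarantees involve an additional error probability.
\item Other methods apply BH directly to sequential p-values, such as the one of \citet{besag}; see \citet{sandve}. \citet{fbr} do this with the anytime-valid p-values of \citet{fr}.
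\end{enumerate}

To our knowledge, the strongest guarantee in the third group is Theorem~4.2 of \citet{fbr}. It gives FDR control for the anytime-valid Besag-Clifford (BC) p-value, if the permutations are sampled independently and the limiting p-values are strongly PRDS. The authors suspect that weak PRDS is enough. For other p-values, including the binomial mixture strategy that they propose for early reporting of discoveries, they prove control only for independent limiting p-values. In their Section~5.3, they argue that p-values which are monotone in the losses should not inflate the FDR under PRDS, while doubting that a general proof can be found. The only bound we know of for this class under PRDS is the one for arbitrary dependence. For the $54{,}591$ genes of their application, it costs a factor of about $11.5$.

\paragraph{Our contributions.}
We keep the independent sampling of \citet{fbr} and only assume weak PRDS. The limiting p-values may be discrete. We obtain the following results.
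\begin{enumerate}
\item All monotone anytime-valid p-values satisfy $\FDR\leq\kappa\pi_0\alpha$ for an explicit constant $\kappa<1.11$. This constant is optimal at every level $\alpha$, even under strong PRDS. It is larger than one, and for small $\alpha$ the FDR can exceed $\alpha$ itself (Theorem~\ref{theo:main}).
\item A necessary and sufficient condition on a monotone p-value for the bound $\pi_0\alpha$ to hold under all weakly PRDS distributions (Theorem~\ref{theo:criterion}).
\item Both conclusions of Theorem~4.2 of \citet{fbr} hold with weak in place of strong PRDS (Theorem~\ref{theo:bc}).
\item The binomial mixture strategy satisfies $\FDR\leq\pi_0\alpha$ for every level and every value of its parameter (Theorem~\ref{theo:bm}).
\end{enumerate}
Besides the standard leave-one-out analysis of BH, the proofs use three classical tools for monotone events: an inequality from reliability theory \citep{bem}, Russo's formula \citep{russo} and the FKG inequality \citep{fkg}.

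\paragraph{Paper outline.}
Section~\ref{sec:av} introduces the class of p-values that we consider. In Section~\ref{sec:bh}, we give the sharp FDR bound for this class. In Section~\ref{sec:exact}, we determine when no correction is needed and treat the BC p-value and the binomial mixture strategy. The constant $\kappa$ is evaluated in Appendix~\ref{app:kappa}, and the remaining proofs are in Appendix~\ref{app:proofs}.

\section{Monotone anytime-valid permutation p-values\label{sec:av}}

In this section, we consider a single null hypothesis, which states that $Y_0,Y_1,\ldots$ are exchangeable. Let $\xi_t=\one\{Y_t\geq Y_0\}$. We call $\xi_t=1$ a loss and $\xi_t=0$ a win. Given $\plim=p$, the indicators are i.i.d.\ Bernoulli with parameter $p$, and we write $\PP_p$ for their law. Under the null hypothesis, $\PP(\plim\leq u)\leq u$ for all $u\in[0,1]$, with equality if there are no ties.

A \emph{strategy} is a sequence of deterministic functions $P_t=P_t(\xi_1,\ldots,\xi_t)\in[0,1]$, nonincreasing in $t$, whose rejection events and power functions
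\[
E_a=\{P_t\leq a\text{ for some }t\},\qquad F_a(p)=\PP_p(E_a)
\]
satisfy
\begin{align}
\int_0^1F_a(p)\,dp\leq a\qquad\text{for all }a\in(0,1). \label{eq:valid}
\end{align}
Condition \eqref{eq:valid} is anytime-validity for a uniform $\plim$. Monotonicity in $t$ is no restriction, since we can pass to the running minimum.

\begin{property}[Monotonicity]
A strategy is monotone, if every $P_t$ is nondecreasing in each of $\xi_1,\ldots,\xi_t$.
\end{property}

In words, turning a win into a loss never lowers the p-value. In this case $F_a(p)$ is nonincreasing in $p$. The p-values discussed in Section~5.3 of \citet{fbr} are nondecreasing functions of $L_1,\ldots,L_t$, and hence monotone.

\paragraph{The anytime-valid Besag-Clifford p-value.}
For $h\in\mathbb N$, let $\gamma(h)$ be the time of the $h$-th loss. The anytime-valid BC p-value \citep{besag,fr} equals $h/(t+h-L_t)$ for $t\leq\gamma(h)$ and $h/\gamma(h)$ afterwards. It is monotone, and
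\begin{align}
E_a=\{L_n\leq h-1\},\qquad\text{where }n=\lceil h/a\rceil-1. \label{eq:bc}
\end{align}

\paragraph{The binomial mixture strategy.}
For $b\in(0,1)$, this strategy \citep{fr,fbr} rejects at level $a$ once $1-\mathrm{Bin}(L_t;t+1,ba)\geq b$, where $\mathrm{Bin}$ is the binomial CDF. Let $c_\ell(n)$ be the $b$-quantile of $\mathrm{Beta}(\ell+1,n+1)$. By the relation between binomial and beta tails, the p-value is
\begin{align}
P_t=\min\Big\{1,\ \min_{s\leq t}\frac{c_{L_s}(s-L_s)}{b}\Big\}, \label{eq:bm}
\end{align}
which is monotone. In contrast to the BC method, it rejects almost surely whenever $\plim<ba$.

\paragraph{Stops for futility.}
As in \citet{fbr}, a stop for futility is a time $\tau'=\inf\{t:L_t>z_t\}$ with constants $z_t$. A maximum number of permutations is a special case. Additional losses can only bring $\tau'$ forward. Hence, if $(P_t)$ is a monotone strategy, so is $(P_{\min(t,\tau')})$, and its power functions are no larger.

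\section{The Benjamini-Hochberg procedure with monotone p-values\label{sec:bh}}

We now test $M$ hypotheses, indexed by a superscript $i$. Each of them may use its own strategy. Let $I_0$ be the set of true hypotheses, $\pi_0=|I_0|/M$, $\alpha\in(0,1)$ and $a_m=\alpha m/M$. BH finds the largest $m$ such that at least $m$ p-values are at most $a_m$, and rejects the corresponding hypotheses. We apply it to the current p-values at each time $t$, and stop sampling for a hypothesis as soon as it is rejected. A stopped hypothesis keeps its last p-value. If $R$ is the set of hypotheses rejected at some time, then
\[
\FDR=\EE\left[\frac{|R\cap I_0|}{|R|\vee1}\right].
\]
The following assumption is made throughout. It holds when the permutations are generated independently for the different hypotheses.

\begin{assumption}\label{ass:ind}
Given $\bplim=(\plim^1,\ldots,\plim^M)$, the indicators $\xi_t^i$ are independent, and $\xi_t^i$ is Bernoulli with parameter $\plim^i$.
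\end{assumption}

A set $D\subseteq\mathbb R^M$ is increasing, if $x\in D$ and $y\geq x$ imply $y\in D$.

\begin{property}[PRDS \citep{by,finner}]
A random vector $\boldsymbol P$ is weakly PRDS on $I_0$, if $\PP(\boldsymbol P\in D\mid P^i\leq x)$ is nondecreasing in $x$, where defined, for all $i\in I_0$ and all increasing $D$. It is strongly PRDS on $I_0$, if the same holds for $\PP(\boldsymbol P\in D\mid P^i=x)$.
\end{property}

Strong PRDS implies weak PRDS, but not conversely. For example, let $I_0=\{1\}$, let $P^1$ be uniform, and let $P^2$ be Bernoulli with conditional mean $0$, $1$ and $1/2$ on the three thirds of the range of $P^1$.

\subsection{Reduction to one hypothesis with a random level}

A true hypothesis is affected by the others only through the level at which it ends up being tested. We call $(U,T)$ a \emph{PRDS pair}, if $U$ is uniform on $[0,1]$, $T$ takes values in $\{a_1,\ldots,a_M\}$, and $\PP(T\leq a_m\mid U\leq u)$ is nondecreasing in $u$ for every $m$.

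\begin{lemma}\label{lemma:reduction}
Suppose all strategies are monotone and $\bplim$ is weakly PRDS on $I_0$. Then there are PRDS pairs $(U_i,T_i)$, $i\in I_0$, such that
\[
\FDR\leq\frac{\alpha}{M}\sum_{i\in I_0}\EE\left[\frac{F^i_{T_i}(U_i)}{T_i}\right].
\]
\end{lemma}

If we could use the limiting p-values, then $F_a^i(p)$ would be $\one\{p\leq a\}$ and each expectation would be at most one \citep{blanchard}. For a Monte Carlo p-value this can fail. We illustrate it with the two events that \citet[Example~2]{fbr} identified as an obstacle to their proof.

\begin{example}
Let $M=7$ and $\alpha=7/12$. After three permutations, report $1/2$ if $L_1=0$, report $7/12$ if $L_1=L_3=1$, and report $1$ otherwise. This is a monotone strategy with $F_{1/2}(p)=1-p$ and $F_{7/12}(p)=1-p+p(1-p)^2$. Let $I_0=\{1\}$ and $\bplim=(U,\one\{U>0.8\},0,0,0,0,0)$ for a uniform $U$. This vector is strongly PRDS, but
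\[
\FDR=\int_0^{0.8}\frac{F_{7/12}(p)}{7}\,dp+\int_{0.8}^1\frac{F_{1/2}(p)}{6}\,dp=\frac1{12}+\frac{0.0064}{42}>\frac1{12}=\pi_0\alpha.
\]
\end{example}

\subsection{The sharp FDR bound under PRDS}

The excess in the example is tiny, but it involves only two levels, and we must rule out that it accumulates over many. The reason why it does not is that the power function of a monotone test cannot decay slowly. For $y\in(0,1]$, let
\[
\psi(y)=\int_0^1y^u\,du=\frac{1-y}{\log(1/y)},\qquad\psi(1)=1.
\]

\begin{lemma}\label{lemma:shape}
Consider a monotone strategy and $a,z\in(0,1)$. Let $y=F_a(z)$ and $v=z^{-1}\int_z^1F_a(p)\,dp$. If $y>0$, then
\[
z\,(v+\psi(y))\leq a\qquad\text{and}\qquad v\log(1/y)\leq y.
\]
\end{lemma}

It turns out that these two constraints determine the worst case. Define
\begin{align}
\beta(v)=\max\left\{\frac{y}{(v+y)(v+\psi(y))}:\ y\in(0,1],\ v\log(1/y)\leq y\right\},\qquad
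\kappa=\int_0^\infty\beta(v)\,dv. \label{eq:kappa}
\end{align}
We show in Appendix~\ref{app:kappa} that $1<\kappa<1.11$. Numerically, $\kappa\approx1.107$.

\begin{theorem}\label{theo:main}
Consider BH with monotone strategies under Assumption~\ref{ass:ind}.
\begin{enumerate}[label=(\alph*)]
\item If $\bplim$ is weakly PRDS on $I_0$, then $\FDR\leq\kappa\pi_0\alpha$ for all $M$ and all $\alpha\in(0,1)$.
\item For every $\alpha\in(0,1)$, the supremum of $\FDR/(\pi_0\alpha)$ over all $M$, all nonempty $I_0$, all monotone strategies and all weakly PRDS distributions equals $\kappa$.
\item The corresponding supremum of $\FDR/\alpha$ converges to $\kappa$ as $\alpha\to0$.
\end{enumerate}
Parts (b) and (c) remain true if we require that $\bplim$ is strongly PRDS, that its null coordinates are independent and uniform, and that all hypotheses use one strategy which is nondecreasing in $L_1,L_2,\ldots$.
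\end{theorem}

Thus, monotonicity and PRDS do not give FDR control at the nominal level, but the loss never reaches $11\%$. In particular, BH at level $0.9\alpha$ controls the FDR at level $\alpha$ with any monotone strategies and any stops for futility.

\section{FDR control without a correction\label{sec:exact}}

In this section, we describe the strategies for which the factor $\kappa$ can be dropped, and show that the two strategies of Section~\ref{sec:av} are among them.

\subsection{A necessary and sufficient condition}

We write $\leq_{\mathrm{st}}$ for the usual stochastic order.

\begin{property}[Ordered strategy]\label{prop:ordered}
A monotone strategy is ordered for $(M,\alpha)$, if there are probability measures $\nu_1\leq_{\mathrm{st}}\cdots\leq_{\mathrm{st}}\nu_M$ on $[0,1]$ such that, for every $m$ and almost every $p\in(0,1)$,
\begin{align}
\frac{F_{a_m}(p)}{a_m}\leq\int_{[p,1]}\frac{\nu_m(dz)}{z}. \label{eq:ordered}
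\end{align}
\end{property}

To interpret this, write $F_a(p)=\PP(Z_a\geq p)$ for almost all $p$. The test at level $a$ then acts as if it compared $\plim$ with an independent random threshold $Z_a$. If $\EE[Z_a]=a$, then \eqref{eq:ordered} holds with equality for the size-biased law $z\,\PP(Z_a\in dz)/a$, and the property asks that these laws increase with the level. An ordered strategy stays ordered when a stop for futility is added, since this does not increase $F_a$.

\begin{theorem}\label{theo:criterion}
Fix $M$ and $\alpha$. If all strategies are ordered for $(M,\alpha)$ and $\bplim$ is weakly PRDS on $I_0$, then $\FDR\leq\pi_0\alpha$. Conversely, suppose a monotone strategy, used for all $M$ hypotheses, gives $\FDR\leq\pi_0\alpha$ for every $I_0$ and every weakly PRDS distribution of $\bplim$. Then it is ordered for $(M,\alpha)$.
\end{theorem}

\subsection{The anytime-valid BC p-value under weak PRDS}

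For the BC method, $Z_a$ has a beta distribution and the ordering is explicit. In this case the dependence condition itself carries over to the Monte Carlo p-values.

\begin{theorem}\label{theo:bc}
The anytime-valid BC p-value is ordered for all $h$, $M$ and $\alpha$. Hence, if $\bplim$ is weakly PRDS on $I_0$, then BH with these p-values satisfies $\FDR\leq\pi_0\alpha$. Moreover, in this case the vector $(h/\gamma_1(h),\ldots,h/\gamma_M(h))$ is weakly PRDS on $I_0$.
\end{theorem}

So the BC method needs no more than the usual assumption for applying BH to the limiting p-values.

\subsection{The binomial mixture strategy under weak PRDS}

For the binomial mixture strategy, $F_a(p)$ is the probability that a random walk ever crosses a curved boundary, and we have no formula for it. The ordering can nevertheless be established for the whole range of parameters.

\begin{theorem}\label{theo:bm}
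The binomial mixture strategy \eqref{eq:bm} is ordered for all $b\in(0,1)$, $M$ and $\alpha$. Hence, if $\bplim$ is weakly PRDS on $I_0$, then BH with this strategy satisfies $\FDR\leq\pi_0\alpha$, with or without stops for futility.
\end{theorem}

In the proof, we randomize the boundary so that the test has size exactly $a$. The derivatives of its power in $a$ and in $p$ can then be compared term by term, with one term for each possible number of losses at the time of rejection. The randomization is only a device of the proof, and the theorem concerns the unmodified strategy.

\section{Conclusion}

When the permutations are sampled independently, the behavior of BH with monotone anytime-valid permutation p-values can be summarized as follows.
\begin{enumerate}
\item The anytime-valid BC p-value and the binomial mixture strategy control the FDR at the nominal level under weak PRDS. They can also be combined, with different parameters for different hypotheses.
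\item Any other monotone strategy can be used at level $\alpha/\kappa$, and $\kappa$ is the smallest constant with this property.
\item Property~\ref{prop:ordered} decides whether a given monotone strategy retains the bound $\pi_0\alpha$.
\end{enumerate}
Our results do not cover permutations that are shared between hypotheses. They also do not cover futility boundaries that depend on the losses of other hypotheses, such as the one in Appendix~B of \citet{fbr}. In both cases, the conditional independence used in Lemma~\ref{lemma:reduction} can fail.

\appendix

\section{The constant $\kappa$\label{app:kappa}}

Let $\lambda_0=2.5128\ldots$ be the positive solution of $e^\lambda=(1+\lambda)^2$, and let $v_0=e^{-\lambda_0}/\lambda_0$.

\begin{lemma}\label{lemma:maximizer}
For each $v>0$, the maximum in \eqref{eq:kappa} is attained at a unique $y(v)$, which is continuous and piecewise continuously differentiable in $v$. We have $y(v)=1$ if and only if $v\geq1/2$. The function $\zeta(v)=y(v)-v\log(1/y(v))$ is nondecreasing and vanishes on $(0,v_0]$.
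\end{lemma}

\begin{proof}
Write $y=e^{-\lambda}$ and
\[
A(\lambda)=\int_0^1ue^{\lambda u}\,du=\frac{(\lambda-1)e^\lambda+1}{\lambda^2},\qquad
C(\lambda)=\int_0^1(1-u)e^{\lambda u}\,du=\frac{e^\lambda-1-\lambda}{\lambda^2}.
\]
The reciprocal of the objective is $(ve^\lambda+1)(v+\psi(e^{-\lambda}))$. Since $\psi(e^{-\lambda})=e^{-\lambda}(A+C)$ has derivative $-e^{-\lambda}C$, the reciprocal has derivative $e^{-\lambda}\Gamma(\lambda,v)$ in $\lambda$, where
\[
\Gamma(\lambda,v)=v^2e^{2\lambda}+Ave^\lambda-C.
\]
Let $r(\lambda)$ be the positive root of $r^2+Ar-C=0$. Then $\Gamma$ has the sign of $v-v^*(\lambda)$, where $v^*(\lambda)=e^{-\lambda}r(\lambda)$. At $v=v^*(\lambda)$, we have $\partial_\lambda\Gamma\geq2r^2+Ar-C'>C-C'\geq0$. Hence, $v^*$ has a negative derivative, and it decreases from $v^*(0)=1/2$ to $0$. It follows that the objective is unimodal in $\lambda\geq0$. Its unconstrained maximizer is $\lambda=0$ if $v\geq1/2$, and the solution of $v^*(\lambda)=v$ otherwise.

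The constraint reads $v\lambda e^\lambda\leq1$. So for $v<1/2$, the unconstrained maximizer is feasible if and only if $\sigma:=\lambda r(\lambda)\leq1$. The number $\sigma$ is the positive root of
\begin{align}
\sigma^2+\lambda A\sigma-\lambda^2C=0. \label{eq:sigma}
\end{align}
At $\sigma=1$, the left side equals $((1+\lambda)^2-e^\lambda)/\lambda$. Thus, feasibility is equivalent to $\lambda\leq\lambda_0$, that is, to $v\geq v_0$. For $v\leq v_0$, the maximizer is given by $v\lambda e^\lambda=1$, and $\zeta(v)=0$.

On $[v_0,1/2]$ we have $\zeta=e^{-\lambda}(1-\sigma)$. It remains to show that $\sigma$ is nondecreasing on $[0,\lambda_0]$. For this, it suffices that the $\lambda$-derivative of the left side of \eqref{eq:sigma}, which is $(e^\lambda-A)\sigma-(e^\lambda-1)$, is nonpositive. For $1\leq\lambda\leq\lambda_0$, this follows from $A\geq A(1)=1$ and $\sigma\leq1$. For $\lambda\leq1$, note that
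\[
\frac14+\frac A2-C=\sum_{k\geq1}\frac{k-1}{2(k+1)(k+2)}\frac{\lambda^k}{k!}\geq0,
\]
so that $r\leq1/2$. Together with $A\geq1/2$, this gives $(e^\lambda-A)\sigma\leq(e^\lambda-1)\lambda/2+\lambda/4\leq e^\lambda-1$.
\end{proof}

The choice $y=1$ is always feasible. Hence, $\beta(v)\geq(1+v)^{-2}$, with strict inequality for $v<1/2$, which gives $\kappa>1$. On $(0,v_0]$, we have $v=e^{-\lambda}/\lambda$ and $\beta(v)=\lambda^2/(1+\lambda)$, so that $\beta(v)\,dv=-e^{-\lambda}\,d\lambda$. Therefore,
\[
\kappa=e^{-\lambda_0}+\int_{v_0}^{1/2}\beta(v)\,dv+\frac23.
\]
On $[v_0,1/2]$, the function $\beta$ is an unconstrained maximum of convex functions of $v$. It is therefore convex, and the trapezoidal rule gives an upper bound for the integral. The nodes $v=v^*(j\lambda_0/8)$ give the following rounded values.
\begin{center}
\small
\begin{tabular}{lccccccccc}
\toprule
$j$&0&1&2&3&4&5&6&7&8\\
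\midrule
$v$&0.5000&0.3642&0.2635&0.1894&0.1350&0.0955&0.0670&0.0466&0.0322\\
$\beta(v)$&0.4444&0.5459&0.6653&0.8041&0.9631&1.1427&1.3424&1.5613&1.7975\\
\bottomrule
\end{tabular}
\end{center}
The trapezoidal sum is less than $0.362$, and $e^{-\lambda_0}<0.0811$. This yields $\kappa<1.11$.

\section{Omitted proofs\label{app:proofs}}

Notation introduced in one of the following subsections is local to it.

\subsection{The two lemmas of Section~\ref{sec:bh}}

\begin{proof}[Proof of Lemma~\ref{lemma:reduction}]
Consider the entire loss sequences, including the parts that are never sampled. Let $m^*$ be the largest $m$ such that at least $m$ of the events $E^1_{a_m},\ldots,E^M_{a_m}$ occur, and let $R^*=\{i:E^i_{a_{m^*}}\text{ occurs}\}$. If there is no such $m$, let $m^*=0$ and $R^*=\emptyset$. Then $|R^*|=m^*$. At any finite time, the BH threshold is at most $a_{m^*}$, so $R\subseteq R^*$. From some time on, all $i\in R^*$ have a current p-value of at most $a_{m^*}$, whether or not they were stopped for rejection. Hence, $R=R^*$.

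Fix $i\in I_0$. Let $r$ be the value of $m^*$ when all events $E_a^i$ are declared to occur, and let $T=a_r$. Then $i\in R$ if and only if $E^i_T$ occurs, and in that case $|R|=r$. Since $T$ is a function of the other loss sequences, Assumption~\ref{ass:ind} gives
\[
\EE\left[\frac{\one\{i\in R\}}{|R|\vee1}\right]=\frac\alpha M\,\EE\left[\frac{F^i_T(\plim^i)}{T}\right].
\]
By monotonicity, $T$ is nonincreasing in all indicators. So $\PP(T\leq a_m\mid\bplim)$ is a nondecreasing function of $\bplim$, and weak PRDS implies that $\PP(T\leq a_m\mid\plim^i\leq x)$ is nondecreasing in $x$.

Let $H$ be the CDF of $\plim^i$ and $V$ an independent uniform variable. Then $U=(1-V)H(\plim^i-)+VH(\plim^i)$ is uniform, and $U\leq H(\plim^i)\leq\plim^i$. Therefore, $F_T^i(\plim^i)\leq F^i_T(U)$. Finally, let $x$ be the $u$-quantile of $H$. The probability $\PP(T\leq a_m\mid U\leq u)$ is a convex combination of $\PP(T\leq a_m\mid\plim^i<x)$ and $\PP(T\leq a_m\mid\plim^i\leq x)$. The second of these is at least the first, and its weight is nondecreasing as $u$ runs through a jump of $H$. Hence, $(U,T)$ is a PRDS pair.
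\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:shape}]
We use the following inequality of \citet{bem}; see also \citet[Chapter~2]{grimmett}. If $f(q)$ is the probability of an increasing event in finitely many i.i.d.\ Bernoulli variables with parameter $q$, then $f(q^\gamma)\leq f(q)^\gamma$ for all $\gamma\geq1$.

The event $\{P_t\leq a\}$ is increasing in the wins. Letting $t\to\infty$ and using $1-(1-p)^\gamma\leq\gamma p$, we obtain $F_a(\gamma p)\leq F_a(p)^\gamma$ whenever $\gamma\geq1$ and $\gamma p\leq1$. Thus, $F_a(p)\geq y^{p/z}$ for $0<p\leq z$, and $F_a(p)\leq y^{p/z}$ for $p\geq z$. Integrating the first bound and using \eqref{eq:valid} gives $z\psi(y)+zv\leq a$. Integrating the second gives $v\log(1/y)\leq y$.
\end{proof}

\subsection{The sharp bound}

\begin{proof}[Proof of Theorem~\ref{theo:main}(a)]
By Lemma~\ref{lemma:reduction}, it suffices to show $\EE[F_T(U)/T]\leq\kappa$ for a monotone strategy and a PRDS pair. For $z\in(0,1]$, define
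\[
v_m(z)=\frac1z\int_z^1F_{a_m}(p)\,dp,\qquad H_m(z)=\int_0^{v_m(z)}\beta(u)\,du\in[0,\kappa].
\]
Since $v_m$ is monotone and locally Lipschitz, $H_m$ is locally absolutely continuous. We claim that, for almost all $z$,
\begin{align}
H_k(z)+\frac{zF_{a_k}(z)}{a_k}\leq H_m(z)-zH_m'(z)\qquad\text{for all }k\leq m. \label{eq:bellman}
\end{align}
Write $v=v_m(z)$, $y=F_{a_m}(z)$, $\tilde v=v_k(z)\leq v$ and $\tilde y=F_{a_k}(z)\leq y$. At almost every $z$ with $v=0$, both sides vanish. So let $v>0$, and hence $y>0$. Since $zv_m'=-(v+y)$, the right side is $H_m+(v+y)\beta(v)$.

By Lemma~\ref{lemma:shape}, $y$ is feasible in the definition of $\beta(u)$ for all $u\leq v$. Together with $\psi(y)\geq y$, this gives
\[
(v+y)\beta(v)\geq\frac{y}{v+\psi(y)}\qquad\text{and}\qquad\beta(u)\geq\frac{y}{(u+\psi(y))^2}\quad\text{for }0<u\leq v.
\]
If $\tilde y=0$, then \eqref{eq:bellman} is clear. Otherwise, we use Lemma~\ref{lemma:shape} and the fact that $\psi(y)/y$ is nonincreasing to obtain
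\[
\frac{z\tilde y}{a_k}\leq\frac{\tilde y}{\tilde v+\psi(\tilde y)}\leq\frac{y}{\tilde v+\psi(y)}
=\frac{y}{v+\psi(y)}+\int_{\tilde v}^v\frac{y\,du}{(u+\psi(y))^2}\leq(v+y)\beta(v)+H_m-H_k.
\]
This proves \eqref{eq:bellman}.

Now let $\rho_m(z)=\PP(T=a_m\mid U=z)$ and $\bar\rho_m(z)=\PP(T=a_m\mid U\leq z)$, so that $z\bar\rho_m'=\rho_m-\bar\rho_m$ almost everywhere. The sums $\sum_{k\leq m}\bar\rho_k$ are nondecreasing in $z$. Hence, $\rho(z)\leq_{\mathrm{st}}\bar\rho(z)$ as distributions on $\{1,\ldots,M\}$, for almost all $z$. Averaging \eqref{eq:bellman} over a coupling of these distributions with $k\leq m$ yields
\[
\sum_k\rho_k\Big(H_k+\frac{zF_{a_k}}{a_k}\Big)\leq\sum_m\bar\rho_m(H_m-zH_m').
\]
After rearranging, this is
\[
\sum_k\rho_k\frac{F_{a_k}}{a_k}\leq-\frac{d}{dz}\sum_m\bar\rho_mH_m.
\]
The left side integrates over $(0,1)$ to $\EE[F_T(U)/T]$. Since $0\leq\sum_m\bar\rho_mH_m\leq\kappa$, the assertion follows.
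\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}(b) and (c)]
We first construct extremal power functions, then a strategy that approximates them, and finally a testing problem.

\emph{Step 1: The power functions.}
With $y(\cdot)$ from Lemma~\ref{lemma:maximizer}, let $v(x)$ solve
\[
xv'(x)=-v(x)-y(v(x)),\qquad v(1)=1/2.
\]
For $x\leq1$, we have $v(x)=3/(2x)-1$. The solution reaches $v_0$ at some finite $x_0>1$. For $x\geq x_0$, it equals $e^{-g_0x}/(g_0x)$, where $g_0=\lambda_0/x_0$. So $v$ is a decreasing bijection of $(0,\infty)$.

Define $g$ by $y(v(x))=e^{-xg(x)}$. It is continuous, vanishes on $(0,1]$ and equals $g_0$ on $[x_0,\infty)$. We have $(xv)'=-e^{-xg}$, and thus $xv(x)=\int_x^\infty e^{-ug(u)}\,du$. Moreover, by Lemma~\ref{lemma:maximizer},
\[
0\geq\frac{d}{dx}\zeta(v(x))=\frac d{dx}\big(e^{-xg}-xvg\big)=-xg'\,(e^{-xg}+v),
\]
so $g$ is nondecreasing. For $u>0$, put
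\[
\Phi_u(x)=e^{-xg(x\vee u)},\qquad\theta(u)=\int_0^\infty\Phi_u(x)\,dx=u\,\big[\psi(y(v(u)))+v(u)\big].
\]
The substitution $dx/x=-dv/(v+y(v))$ shows that $\int_0^\infty\Phi_x(x)/\theta(x)\,dx=\kappa$.

Choose a grid $1=u_0<\cdots<u_K=x_0$. Let $k(x)$ be the largest $k$ with $u_k\leq x$, and let $k(x)=0$ for $x<1$. Note that $\Phi_u=\Phi_1$ for $u\leq1$ and $\Phi_u=\Phi_{x_0}$ for $u\geq x_0$. By continuity,
\[
\kappa'=\int_0^\infty\frac{\Phi_{u_{k(x)}}(x)}{\theta(u_{k(x)})}\,dx
\]
is arbitrarily close to $\kappa$ for a sufficiently fine grid. We fix such a grid.

\emph{Step 2: The strategy.}
Let $\varepsilon>0$ be small, $N=\lceil\varepsilon^{-2}\rceil$ and $\hat x=L_N/(N\varepsilon)$. Let $S$ be the number of wins before the first loss, and define
\[
G_k=\{\varepsilon S\geq g(\hat x\vee u_k)\},\qquad\sigma_k=\int_0^1\PP_p(G_k)\,dp.
\]
The events $G_0\supseteq\cdots\supseteq G_K$ are determined by $L_1,\ldots,L_N$, and they are preserved when these numbers decrease. Put $P_t=1$ for $t<N$, and $P_t=\min\{\sigma_k:G_k\text{ occurs}\}$ for $t\geq N$, where $\min\emptyset=1$. Since the events are nested, \eqref{eq:valid} holds. So this is a strategy that is nondecreasing in $L_1,L_2,\ldots$.

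Let $\varepsilon\to0$. Under $\PP_{\varepsilon x}$, $\hat x$ converges to $x$ in probability, and $\varepsilon S$ converges in distribution to an exponential variable with rate $x$. Hence, $\PP_{\varepsilon x}(G_k)\to\Phi_{u_k}(x)$. For $2x_0\leq x\leq1/\varepsilon$, the Chernoff bound gives
\[
\PP_{\varepsilon x}(G_k)\leq\PP_{\varepsilon x}(\varepsilon S\geq g_0)+\PP_{\varepsilon x}(\hat x<x/2)\leq e^{-g_0x}+e^{-x/8}.
\]
By dominated convergence, $\sigma_k/\varepsilon\to\theta(u_k)$.

\emph{Step 3: The testing problem.}
Let $m_k=\lceil M\sigma_k/\alpha\rceil$, and suppose there are at least $m_0-1$ false hypotheses. Let the limiting p-values of the true hypotheses be independent and uniform, and let $X=\min_{i\in I_0}\plim^i/\varepsilon$. Give the $j$-th false hypothesis the limiting p-value $\one\{j\geq m_{k(X)}\}$. All coordinates of $\bplim$ are nondecreasing functions of the independent null coordinates, so $\bplim$ is strongly PRDS on $I_0$. The model is realized by $Y_0^i=1-\plim^i$ and independent uniform $Y_t^i$, $t\geq1$. A false hypothesis ends with p-value $\sigma_K$ if its limiting p-value is $0$, and with p-value $1$ otherwise.

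Fix $i\in I_0$. Consider the event that every other true hypothesis has a limiting p-value of at least $\varepsilon x_0$ and ends with p-value $1$. This event is independent of $\plim^i$ and of the $i$-th loss sequence, and its probability is at least $1-|I_0|(\varepsilon x_0+\sigma_0)$. On it, $k(X)$ equals $k:=k(\plim^i/\varepsilon)$. If, in addition, $G_k$ occurs for hypothesis $i$, then exactly $m_k$ p-values are below $1$, and all of them are at most $\sigma_k\leq a_{m_k}$. So $i\in R$ and $|R|=m_k$. Using $m_k\leq M\sigma_k/\alpha+1$, we obtain
\[
\frac{\FDR}{\pi_0\alpha}\geq\big[1-|I_0|(\varepsilon x_0+\sigma_0)\big]\int_0^{1/\varepsilon}\frac{\PP_{\varepsilon x}(G_{k(x)})}{\sigma_{k(x)}/\varepsilon+\alpha/(M\varepsilon)}\,dx.
\]
By Fatou's lemma, the lower limit of the right side is at least $\kappa'$ whenever $|I_0|\varepsilon\to0$ and $\alpha/(M\varepsilon)\to0$.

For (b), fix $\alpha$ and take $|I_0|=1$, $M=\lceil\varepsilon^{-2}\rceil$ and $\varepsilon\to0$. For (c), let $\alpha\to0$ and take $\varepsilon=\alpha^2$, $M=\lceil\alpha^{-3/2}\rceil$ and $|I_0|=M-m_0+1$. In this case, $\pi_0\geq1-\sigma_0/\alpha\to1$. The matching upper bounds are given by (a).
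\end{proof}

\subsection{The criterion and the BC p-value}

\begin{proof}[Proof of Theorem~\ref{theo:criterion}]
\emph{Sufficiency.} Let $(U,T)$ be a PRDS pair. Put $x_m(z)=\PP(T\leq a_m\mid U\leq z)$ and $x_m(0)=x_m(0+)$, so that $x_0=0$ and $x_M=1$. By \eqref{eq:ordered} and Fubini's theorem,
\[
\EE\left[\frac{F_T(U)}{T}\right]\leq\sum_{m=1}^M\int(x_m-x_{m-1})\,d\nu_m=1+\sum_{m=1}^{M-1}\left(\int x_m\,d\nu_m-\int x_m\,d\nu_{m+1}\right)\leq1,
\]
since each $x_m$ is nondecreasing. Now apply Lemma~\ref{lemma:reduction}.

\emph{Necessity.} We first show that the FDR bound implies
\begin{align}
\EE[F_T(U)/T]\leq1\qquad\text{for every PRDS pair }(U,T). \label{eq:allpairs}
\end{align}
Write $T=a_r$. Take one true hypothesis with limiting p-value $U$, and $M-1$ false ones with limiting p-values $\one\{j\geq r\}$, $1\leq j<M$. Let $D$ be increasing. Given $U=u$, the event $\{\bplim\in D\}$ has the form $\{r\leq m(u)\}$, with $m(u)$ nondecreasing. So, for almost all $u$,
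\[
\PP(\bplim\in D\mid U=u)\geq\PP(r\leq m(u)\mid U\leq u)\geq\PP(\bplim\in D\mid U\leq u).
\]
Hence, the right side has a nonnegative derivative, and $\bplim$ is weakly PRDS. By monotonicity and \eqref{eq:valid}, the sequence of only losses is not in $E_\alpha$, while the sequence of only wins is in every nonempty $E_a$. Thus, if $E_T$ occurs for the true hypothesis, it is one of exactly $r$ rejections. This gives $\alpha/M\geq\FDR\geq\EE[F_T(U)/r]$, which is \eqref{eq:allpairs}.

We now construct the measures by solving a discretized linear program together with its dual. Fix $N$ and let $f_{m,j}=F_{a_m}(j/N)/a_m$ for $1\leq j\leq N$. Put $g_{0,j}=A_{0,j}=0$. For $m=1,\ldots,M$ and $j=N,\ldots,1$, define
\[
g_{m,j}=\max\Big\{f_{m,j},\ \frac1j\Big(A_{m-1,j}-\sum_{k>j}g_{m,k}\Big)\Big\},\qquad A_{m,j}=jg_{m,j}+\sum_{k>j}g_{m,k}.
\]
Then $g_{1,j}=f_{1,j}$. Also, $A_{m,j}\geq A_{m-1,j}$, with equality if $g_{m,j}>f_{m,j}$. With $g_{m,N+1}=A_{m,N+1}=0$, we have
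\begin{align}
A_{m,j}-A_{m,j+1}=j(g_{m,j}-g_{m,j+1})\geq0. \label{eq:Adiff}
\end{align}
The inequality is clear for $j=N$, and for $j<N$ it follows by induction on $m$. Indeed, if $g_{m,j+1}=f_{m,j+1}$, then $g_{m,j+1}\leq f_{m,j}\leq g_{m,j}$. Otherwise, $A_{m,j+1}=A_{m-1,j+1}\leq A_{m-1,j}\leq A_{m,j}$.

For a vector $x$, write $\bar x_j=(x_1+\cdots+x_j)/j$ and $\bar x_0=0$. Put $x_{M,j}=1$. For $m=M,\ldots,1$ and $j=1,\ldots,N$, define
\[
x_{m-1,j}=\begin{cases}\bar x_{m-1,j-1},&g_{m,j}=f_{m,j},\\ x_{m,j},&g_{m,j}>f_{m,j}.\end{cases}
\]
By induction, $\bar x_{m-1,j-1}\leq\bar x_{m,j-1}\leq x_{m,j}$, and hence $\bar x_{m-1,j-1}\leq x_{m-1,j}\leq x_{m,j}$. Moreover, $x_{0,j}=0$. So $\PP(T\leq a_m\mid U)=x_{m,\lceil NU\rceil}$ defines a PRDS pair. Summation by parts gives $\sum_jg_{m,j}x_j=\sum_jA_{m,j}(\bar x_j-\bar x_{j-1})$ for every vector $x$. Therefore,
\begin{align*}
\sum_j(g_{m,j}x_{m,j}-g_{m-1,j}x_{m-1,j})
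&=\sum_jg_{m,j}(x_{m,j}-x_{m-1,j})\\
&\qquad+\sum_j(A_{m,j}-A_{m-1,j})(\bar x_{m-1,j}-\bar x_{m-1,j-1})\\
&=\sum_jf_{m,j}(x_{m,j}-x_{m-1,j}),
\end{align*}
where the last step follows from the two cases in the definition of $x_{m-1,j}$. Summing over $m$ and using \eqref{eq:allpairs}, we get $A_{M,1}\leq N\,\EE[F_T(U)/T]\leq N$.

Consequently, $\nu_m^N([j/N,1])=A_{m,j}/N$, $1\leq j\leq N$, defines probability measures on $\{0,1/N,\ldots,1\}$ that increase stochastically in $m$. By \eqref{eq:Adiff},
\[
\int_{[p,1]}\frac{\nu_m^N(dz)}z=g_{m,\lceil Np\rceil}\geq\frac{F_{a_m}(\lceil Np\rceil/N)}{a_m}.
\]
Let $\nu_1,\ldots,\nu_M$ be weak limits along a common subsequence. They are stochastically ordered. Since $z\mapsto z^{-1}\one\{z\geq p\}$ is bounded and upper semicontinuous, \eqref{eq:ordered} holds at every continuity point $p\in(0,1)$ of $F_{a_m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:bc}]
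For $n\geq h$, let $Z_n\sim\mathrm{Beta}(h,n+1-h)$, and let $Z_{h-1}=1$. Then $\PP_p(L_n\leq h-1)=\PP(Z_n\geq p)$. Take $n=\lceil h/a_m\rceil-1$ and $\nu_m=\mathrm{Beta}(h+1,n+1-h)$. These measures increase stochastically in $m$, and by \eqref{eq:bc},
\[
\int_{[p,1]}\frac{\nu_m(dz)}z=\frac{n+1}h\,\PP(Z_n\geq p)\geq\frac{F_{a_m}(p)}{a_m}.
\]
So the strategy is ordered, and the FDR bound follows from Theorem~\ref{theo:criterion}.

For the last assertion, let $Q^j=h/\gamma_j(h)$ and fix $i\in I_0$. Let $H$ be the CDF of $\plim^i$, and let
\[
B_n=\{Q^i\leq h/(n+1)\}=\{L_n^i\leq h-1\},\qquad n\geq h-1.
\]
We only need to consider conditioning events of positive probability. For an increasing set $D'\subseteq\mathbb R^{M-1}$, the probability $\PP(\boldsymbol Q^{-i}\in D'\mid\bplim)$ is nondecreasing in $\bplim$. By weak PRDS, $\varphi(z)=\PP(\boldsymbol Q^{-i}\in D'\mid\plim^i\leq z)$ is nondecreasing. Assumption~\ref{ass:ind} gives
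\[
\PP(\boldsymbol Q^{-i}\in D'\mid B_n)=\frac{\EE[\varphi(Z_n)H(Z_n)]}{\EE[H(Z_n)]}.
\]
For $n=h-1$, this is $\varphi(1)$. For $n\geq h$, it is the mean of $\varphi$ under a density proportional to $H(z)z^{h-1}(1-z)^{n-h}$. These densities decrease in likelihood ratio order, so the probability is nonincreasing in $n$.

Now let $D\subseteq\mathbb R^M$ be increasing, and let $D'$ be its section at $Q^i=h/(n+1)$. Then
\[
\PP(\boldsymbol Q\in D\mid B_n\setminus B_{n+1})=\PP(\boldsymbol Q^{-i}\in D'\mid B_n\setminus B_{n+1})\geq\PP(\boldsymbol Q^{-i}\in D'\mid B_{n+1})\geq\PP(\boldsymbol Q\in D\mid B_{n+1}).
\]
Hence, $\PP(\boldsymbol Q\in D\mid B_n)\geq\PP(\boldsymbol Q\in D\mid B_{n+1})$. Since $Q^i>0$ almost surely, this is weak PRDS.
\end{proof}

\subsection{The binomial mixture strategy}

Write $q=1-p$. For $\ell\geq0$, let $S_\ell$ be the number of wins before the $(\ell+1)$-st loss. Let $\chi(x)=\min\{1,\max\{0,x\}\}$. We first prove a lemma about the probability that the sequence $(S_\ell)$ stays below a boundary.

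\begin{lemma}\label{lemma:fkg}
Let $x_0,x_1,\ldots>0$ and
\[
G(p)=\EE_p\prod_{j\geq0}\chi(x_j-S_j),\qquad G^+(p)=\EE_p\prod_{j\geq0}\chi(x_j+1-S_j).
\]
On any open subinterval of $(0,1)$ where $G>0$, the ratio $G^+/G$ is nonincreasing, and $\log G$ is a nondecreasing concave function of $\log p$.
\end{lemma}

\begin{proof}
Both properties are preserved under pointwise limits, so we may restrict the products to $j\leq N$. Denote them by $\Pi(S)$ and $\Pi^+(S)$. A nondecreasing vector $S=(S_0,\ldots,S_N)$ of nonnegative integers has probability $p^{N+1}q^{S_N}$. Let $\EE_p^*$ refer to the law with weights proportional to $q^{S_N}\Pi(S)$. Its support is a finite distributive lattice under the coordinatewise order, and the weights are products of functions of single coordinates. By the FKG inequality \citep{fkg}, nondecreasing functions are nonnegatively correlated under such a law. Since $\partial_q\EE_p^*[f]=\mathrm{Cov}_p^*(f,S_N)/q$, the expectation $\EE_p^*[f]$ is nonincreasing in $p$ for every nondecreasing $f$. The same holds for the expectation $\EE_p^+$ defined with $\Pi^+$.

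We have $\chi(x-1)\chi(x)=\chi(x-1)$ for all $x$, so $\Pi=\Pi\,\Pi^+$. Hence, $G/G^+=\EE_p^+[\Pi]$. This is nondecreasing in $p$, because $\Pi$ is nonincreasing in $S$.

For the second property, note that the gaps $\Delta_j=S_j-S_{j-1}$, with $S_{-1}=0$, are independent with $\PP_p(\Delta_j=k)=pq^k$. For one such variable and a bounded $f$, comparing coefficients gives
\[
p\,\partial_p\EE_p[f(\Delta)]=\EE_p\big[(\Delta+1)(f(\Delta)-f(\Delta+1))\big].
\]
Increasing $\Delta_j$ by one multiplies $\Pi$ by $\prod_{k=j}^N\chi(x_k-1-S_k)$. Therefore,
\[
\frac{pG'(p)}{G(p)}=\EE_p^*[W(S)],\qquad W(S)=\sum_{j=0}^N(\Delta_j+1)\Big(1-\prod_{k=j}^N\chi(x_k-1-S_k)\Big)\geq0.
\]
Given $S$, mark each index $k$ independently with probability $1-\chi(x_k-1-S_k)$. Then $W(S)$ is the expectation of $\max\{S_k+k+1:k\text{ is marked}\}$, where $\max\emptyset=0$. Both the values and the marking probabilities are nondecreasing in $S$, so $W$ is nondecreasing. Hence, $pG'/G$ is nonincreasing.
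\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:bm}]
For $a\in(0,1)$, write $c=ba$ and
\[
J[f]=b\int_0^1f(p)\,dp-\int_0^cf(p)\,dp.
\]

\emph{Step 1: A randomized boundary.}
For $w=n+s$ with an integer $n\geq0$ and $s\in[0,1]$, let
\[
\Lambda_{\ell,w}(p)=p^\ell q^n(1-sp)=p^\ell\big[(1-s)q^n+sq^{n+1}\big].
\]
Let $c_\ell(w)$ be the $b$-quantile of the density proportional to $\Lambda_{\ell,w}$, which agrees with \eqref{eq:bm} for integer $w$. It is continuous in $w$. By comparison of likelihood ratios, it is strictly decreasing in $w$ and increasing in $\ell$. Also, $c_\ell(0)\geq b$, and $c_\ell(w)\to0$ as $w\to\infty$.

So there is a unique $w_\ell=w_\ell(a)>0$ such that $\Lambda_\ell:=\Lambda_{\ell,w_\ell}$ satisfies $J[\Lambda_\ell]=0$. It increases in $\ell$ and decreases in $a$, and
\[
E_a=\{S_\ell\geq w_\ell\text{ for some }\ell\}.
\]
Write $w_\ell=n_\ell+s_\ell$ with an integer $n_\ell\geq0$ and $s_\ell\in(0,1]$. Let $N_\ell$ be independent variables, independent of the losses, that equal $n_\ell+1$ with probability $s_\ell$ and $n_\ell$ otherwise. The \emph{randomized test} rejects if $S_\ell\geq N_\ell$ for some $\ell$. Its power function $\tilde F_a$ is nonincreasing in $p$, and $\tilde F_a\geq F_a$ because $N_\ell\leq\lceil w_\ell\rceil$.

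We say that the test is in state $(\ell,m)$ after $\ell$ losses and $m$ wins. Started in this state, it never rejects with probability
\[
G_{\ell,m}(p)=\EE_p\prod_{j\geq0}\chi(w_{\ell+j}-m-S_j).
\]
In particular, $\tilde F_a=1-G_{0,0}$.

For an integer $n\geq0$, the relation between binomial and beta tails shows that $n\geq w_\ell$ if and only if $\PP_c(S_\ell\leq n)\geq b$. So Chebyshev's inequality gives $w_\ell=\ell(1-c)/c+O(\sqrt\ell)$. By the law of the iterated logarithm and the law of large numbers, we have $\PP_p$-almost surely
\begin{align}
\limsup_\ell(S_\ell-w_\ell)=\infty\quad\text{if }p\leq c,\qquad\quad S_\ell-w_\ell\to-\infty\quad\text{if }p>c. \label{eq:lil}
\end{align}
Thus, $G_{\ell,m}=0$ on $[0,c]$. If $m\leq n_\ell$, then $G_{\ell,m}>0$ on $(c,1)$, since the sequence may start with an arbitrarily long run of losses.

\emph{Step 2: The randomized test is exact.}
The probability of reaching $(\ell,n_\ell)$ without having rejected with fewer than $\ell$ losses has the form $A_\ell p^\ell q^{n_\ell}$, where $A_\ell\geq0$ does not depend on $p$. Since $n_\ell$ is nondecreasing, every path that first rejects with $\ell$ losses visits this state. From there, it rejects with $\ell$ losses with probability $1-s_\ell p$. Hence, $\tilde F_a=\sum_\ell A_\ell\Lambda_\ell$.

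In the same way, $p^\ell q^m(1-G_{\ell,m})$ is a nonnegative combination of $\Lambda_\ell,\Lambda_{\ell+1},\ldots$ whenever $m\leq n_\ell$, and so $J$ vanishes on it. As $G_{\ell,m}=0$ on $[0,c]$, we obtain
\begin{align}
b\int_0^1p^\ell q^mG_{\ell,m}(p)\,dp=J[p^\ell q^m]\qquad\text{for }0\leq m\leq n_\ell. \label{eq:exact}
\end{align}
For $\ell=m=0$, this gives $\int_0^1\tilde F_a=a$.

Let $Z_a\in[0,1]$ satisfy $\PP(Z_a\geq p)=\tilde F_a(p)$ for almost all $p$. The size-biased law $z\,\PP(Z_a\in dz)/a$ is a probability measure, and it satisfies \eqref{eq:ordered} at level $a$. For almost all $z\in(0,1)$, its CDF at $z$ equals $K_z(a)/a$, where
\[
K_z(a)=\int_0^z\big(\tilde F_a(p)-\tilde F_a(z)\big)\,dp.
\]
It therefore suffices to show that $K_z(a)/a$ is nonincreasing in $a$ for every $z\in(0,1)$.

\emph{Step 3: The derivative in $a$.}
When $\ell$ is fixed, we write $n,s$ for $n_\ell,s_\ell$. The ratio $p^{\ell+1}q^n/\Lambda_\ell$ is strictly increasing, so $J[p^{\ell+1}q^n]>0$. By implicit differentiation of $J[\Lambda_\ell]=0$, the function $w_\ell(a)$ is locally Lipschitz, and for all but countably many $a$, the number $\omega_\ell=-aw_\ell'(a)>0$ satisfies
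\begin{align}
\omega_\ell\,J[p^{\ell+1}q^n]=c\Lambda_\ell(c). \label{eq:omega}
\end{align}
Define
\begin{align*}
d_\ell(p)&=\omega_\ell\,p^{\ell+1}q^nG_{\ell+1,n}(p),\\
e_\ell(p)&=(1-s)n\,p^{\ell+1}q^{n-1}G_{\ell+1,n-1}(p)+s(n+1)\,p^{\ell+1}q^nG_{\ell+1,n}(p),
\end{align*}
where the first term of $e_\ell$ is zero if $n=0$. We claim that for $p\in(0,1)$ and $0<a'<a''<1$,
\begin{align}
\tilde F_{a''}(p)-\tilde F_{a'}(p)=\int_{a'}^{a''}\sum_\ell A_\ell d_\ell(p)\,\frac{da}a. \label{eq:da}
\end{align}
First, let $a''<p/b$. By \eqref{eq:lil}, almost surely only finitely many factors of $\prod_\ell\chi(w_\ell(a)-S_\ell)$ differ from $1$ for $a\in[a',a'']$. The $\ell$-th factor has derivative $w_\ell'\one\{S_\ell=n_\ell\}$ for almost all $a$, and
\[
\EE_p\Big[\one\{S_\ell=n\}\prod_{j\neq\ell}\chi(w_j-S_j)\Big]=A_\ell p^{\ell+1}q^nG_{\ell+1,n}(p).
\]
So the product rule and Tonelli's theorem give \eqref{eq:da}. If $p/b<1$, then by \eqref{eq:lil} the product tends to $0$ almost surely as $a\uparrow p/b$. For $a\geq p/b$, we have $\tilde F_a(p)=1$ and $d_\ell(p)=0$. This extends \eqref{eq:da} to all $a'<a''$.

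It follows that $K_z$ is locally absolutely continuous and that, for almost all $a$,
\begin{align}
aK_z'(a)=\sum_\ell A_\ell\left(\int_0^zd_\ell(p)\,dp-zd_\ell(z)\right), \label{eq:Kprime}
\end{align}
where the series converges absolutely.

\emph{Step 4: The derivative in $p$.}
Let $\tilde F_a^{(k)}$ be the power function of the randomized test when it may only reject with at most $k$ losses. Given the variables $N_\ell$, its rejection event is decreasing in finitely many indicators. Russo's formula \citep{russo} states that $-q\,\partial_p\tilde F_a^{(k)}$ is the expected number of pivotal wins, that is, of wins whose replacement by a loss prevents the rejection.

Suppose the test first rejects in state $(\ell,N_\ell)$, and replace one of the $N_\ell$ wins seen so far by a loss. Every state $(j,m)$ visited from that win on becomes $(j+1,m-1)$. Before the rejection we have $m\leq n_j$, so $m-1<n_{j+1}$, and the new state causes no rejection, whatever the value of $N_{j+1}$. The new path therefore arrives at $(\ell+1,N_\ell-1)$. Its fate depends only on the later indicators and on $N_{\ell+1},N_{\ell+2},\ldots$. So each of these wins is pivotal with conditional probability at least $G_{\ell+1,N_\ell-1}(p)$.

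The first rejection occurs in state $(\ell,n)$ with probability $(1-s)A_\ell p^\ell q^n$, and in state $(\ell,n+1)$ with probability $sA_\ell p^\ell q^{n+1}$. Hence,
\[
-p\,\partial_p\tilde F_a^{(k)}(p)\geq\sum_{\ell\leq k}A_\ell e_\ell(p).
\]
Integrating by parts over $(0,z)$ and letting $k\to\infty$, we obtain
\begin{align}
K_z(a)\geq\sum_\ell A_\ell\int_0^ze_\ell(p)\,dp. \label{eq:Klower}
\end{align}

\emph{Step 5: Comparing the terms.}
We show that, for every $\ell$ and $z\in(0,1)$,
\begin{align}
\Xi(z):=zd_\ell(z)+\int_0^z\big(e_\ell(p)-d_\ell(p)\big)\,dp\geq0. \label{eq:Xi}
\end{align}
If $n=0$, then $d_\ell$ is nondecreasing and this is clear. So let $n\geq1$. We have $\Xi=0$ on $(0,c]$ and $\Xi(c+)\geq0$.

Next, we show that $\Xi(1-)=0$. By \eqref{eq:exact} and \eqref{eq:omega}, $b\int_0^1d_\ell=c\Lambda_\ell(c)$. Moreover,
\[
(1-s)n\,p^{\ell+1}q^{n-1}+s(n+1)\,p^{\ell+1}q^n=(\ell+1)\Lambda_\ell-(p\Lambda_\ell)'.
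\]
Using \eqref{eq:exact}, $J[\Lambda_\ell]=0$ and $\Lambda_\ell(1)=0$, we get
\[
b\int_0^1e_\ell=-J[(p\Lambda_\ell)']=c\Lambda_\ell(c).
\]
So $d_\ell$ and $e_\ell$ have the same integral. Since $d_\ell(1-)=0$, it follows that $\Xi(1-)=0$.

Finally, apply Lemma~\ref{lemma:fkg} to $G=G_{\ell+1,n}$ and $G^+=G_{\ell+1,n-1}$. It shows that $\Xi$ is locally Lipschitz on $(c,1)$, where almost everywhere
\[
\frac{\Xi'(p)}{p^{\ell+1}q^{n-1}G(p)}=\omega_\ell\,q\left(\ell+1+\frac{pG'(p)}{G(p)}\right)-\omega_\ell\,np+(1-s)n\,\frac{G^+(p)}{G(p)}+s(n+1)q.
\]
By the same lemma, each of the four terms is nonincreasing in $p$. Hence, $\Xi'$ changes sign at most once, and only from positive to negative. Together with $\Xi(c+)\geq0$ and $\Xi(1-)=0$, this proves \eqref{eq:Xi}.

Combining \eqref{eq:Kprime}, \eqref{eq:Klower} and \eqref{eq:Xi}, we obtain $aK_z'(a)\leq K_z(a)$ for almost all $a$. Thus, $K_z(a)/a$ is nonincreasing and the strategy is ordered. The FDR bound follows from Theorem~\ref{theo:criterion}.
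\end{proof}

\end{document}
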